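\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\R{\mathbb R}\def\G{\mathbb G}
\def\aff{\operatorname{aff}}\def\lin{\operatorname{lin}}
\def\cone{\operatorname{cone}}\def\SL{\operatorname{SL}}
\def\oZ{\operatorname{Z}}\def\oY{\operatorname{Y}}\def\oz{\operatorname{z}}
\def\lpn{{\cal P}(\Z^n)}\def\lpm{{\cal P}(\Z^m)}\def\ckn{{\cal K}(\R^n)}
\def\slnz{\SL_n(\Z)}\def\cA{{\cal A}}
\def\dd{\,\mathrm{d}}

\begin{document}
\title{Minkowski valuations on lattice polytopes\\ without translation invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Minkowski valuations on lattice polytopes that intertwine a subgroup of finite index of $\slnz$ are described with no hypothesis on their behaviour under translations. For $n\ge3$, the contravariant ones are precisely the translated weighted projection bodies. For $n\ge5$, each equivariant one is, up to translation, a linear combination of the polytope, its convex hull with the origin, their reflections and a generalized moment body. This representation fails for $n=2,3,4$.
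\end{abstract}

\section{Introduction and statement of results}

By the theorem of Betke \& Kneser \cite{BK}, every real valued valuation on lattice polytopes that is invariant under $\slnz$ and under lattice translations is a linear combination of the coefficients $L_0,\dots,L_n$ of the Ehrhart polynomial. Later classifications, of convex-body valued valuations \cite{BL} and of tensor and power series valued valuations \cite{LS,FLR,BDFHL}, also prescribe the behaviour under translations. In this article we drop that hypothesis for convex-body valued valuations. We also replace $\slnz$ by an arbitrary subgroup of finite index.

Let $\lpn$ be the family of convex polytopes with vertices in $\Z^n$ and $\ckn$ the family of non-empty compact convex sets in $\R^n$. An operator $\oZ:\lpn\to\ckn$ is a Minkowski valuation if $\oZ\emptyset=\{o\}$ and
$$\oZ P+\oZ Q=\oZ(P\cup Q)+\oZ(P\cap Q)$$
whenever all four sets lie in $\lpn$. For a subgroup $\Gamma$ of $\slnz$, it is $\Gamma$ equivariant if $\oZ(gP)=g\oZ P$ for $g\in\Gamma$, and $\Gamma$ contravariant if $\oZ(gP)=g^{-t}\oZ P$ for $g\in\Gamma$. The same terms are used for vector valued valuations. Our starting point is the following pair of results.

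\begin{theo}[B\"or\"oczky \& Ludwig \cite{BL}]\label{BLequi}
For $n\ge2$, the $\slnz$ equivariant and translation invariant Minkowski valuations on $\lpn$ are the operators $P\mapsto a(P-\ell_1(P))+b(-P+\ell_1(P))$ with $a,b\ge0$.
\end{theo}

\begin{theo}[B\"or\"oczky \& Ludwig \cite{BL}]\label{BLcontra}
For $n\ge3$, the $\slnz$ contravariant and translation invariant Minkowski valuations on $\lpn$ are the non-negative multiples of the projection body operator.
\end{theo}

\noindent
Here $\ell_1$ is the discrete Steiner point (see Section \ref{sechyp}).

For real polytopes and the groups $\SL_n(\R)$ and $\operatorname{GL}_n(\R)$, translation invariance is known to be dispensable. Classifications on polytopes containing the origin are due to Ludwig \cite{Ludwig}, Haberl \cite{Haberl} and Li \& Leng \cite{LiLeng}, and continuous valuations on all convex bodies were treated by Schuster \& Wannerer \cite{SW} and Wannerer \cite{Wannerer}. The answers depend on finitely many parameters, and they involve the convex hull $P_o$ of $P$ and the origin and the moment body of $P$. These proofs exploit that all simplices of given volume with a vertex at the origin are equivalent. In the lattice setting there are infinitely many orbits even of points, and the answers are infinite dimensional.

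Write $h(K,v)$ for the support function of $K$ and $F(K,v)$ for its face with outer normal $v$. A \emph{$\Gamma$ weight} is a family $(\psi_u)$, indexed by the primitive vectors $u\in\Z^n$, of functions on the lattice polytopes $Q$ on which $u\cdot x$ is constant, such that
\begin{itemize}
\item[(i)] $\psi_u$ is a non-negative valuation on each hyperplane orthogonal to $u$,
\item[(ii)] $\psi_{g^{-t}u}(gQ)=\psi_u(Q)$ for $g\in\Gamma$,
\item[(iii)] $\psi_u(Q)=0$ unless $\dim Q=n-1$ or the linear hull of $Q$ is $u^\perp$.
\end{itemize}
Our first result extends Theorem \ref{BLcontra} in its whole range of dimensions.

\begin{theo}\label{contra}
Let $n\ge3$ and let $\Gamma$ have finite index in $\slnz$. An operator $\oZ:\lpn\to\ckn$ is a $\Gamma$ contravariant Minkowski valuation if and only if there are a $\Gamma$ weight $(\psi_u)$ and a $\Gamma$ contravariant valuation $\oz:\lpn\to\R^n$ such that
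$$\oZ P=\oz(P)+\sum_u\psi_u(F(P,u))\,[-u,u]$$
for every $P\in\lpn$.
\end{theo}

\noindent
The sum is finite by (iii). For example, on the hyperplane $u\cdot x=j$ we may take $\psi_u$ to be $c_j$ times the lattice normalized volume, with arbitrary $c_j\ge0$. The multiples of the projection body correspond to constant sequences $(c_j)$.

In the equivariant case we obtain the following representation.

\begin{theo}\label{equi}
Let $n\ge5$ and let $\Gamma$ have finite index in $\slnz$. If $\oZ:\lpn\to\ckn$ is a $\Gamma$ equivariant Minkowski valuation, then there are constants with $a,b,a+c,b+d\ge0$ and a $\Gamma$ equivariant valuation $\oz:\lpn\to\R^n$ such that
\begin{equation}\label{rep}
\begin{split}
h(\oZ P,v)=\oz(P)\cdot v&+a\,h(P,v)+b\,h(-P,v)\\
&+c\,h(P_o,v)+d\,h(-P_o,v)+\int_P|x\cdot v|\dd\mu_P(x)
\end{split}
\end{equation}
for every $P\in\lpn$ and $v\in\R^n$. Here $\mu_P$ is a finite signed measure. It is the sum of an atomic measure on $P\cap\Q^n$ and of constant multiples of Lebesgue measure on the faces of $P$ of dimensions $n-1$ and $n-2$.
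\end{theo}

\noindent
The last term covers the moment body (by the divergence theorem), the discrete moment body $\sum_{x\in P\cap\Z^n}[-x,x]$, and sums of moment bodies of the facets not containing $o$, weighted by their lattice distance from $o$. It is even in $v$, and it is linear on the cone of those $v$ that are positive on $P$. On that cone, therefore, $\oZ P$ has the support function of a translate of $(a+c)P+b(-P)$, as in Theorem \ref{BLequi}.

The range of dimensions is optimal.

\begin{theo}\label{sharp}
For $n=2,3,4$ there is an $\slnz$ equivariant Minkowski valuation on $\lpn$ that has no representation \eqref{rep}, even with arbitrary finite signed measures $\mu_P$.
\end{theo}

When some translation invariance is kept, the conclusion of Theorem \ref{BLequi} survives up to translation for all $n\ge3$.

\begin{theo}\label{finite}
Let $n\ge3$, and let $\Gamma$ and $\Lambda$ have finite index in $\slnz$ and $\Z^n$. If $\oZ:\lpn\to\ckn$ is a $\Gamma$ equivariant Minkowski valuation that is invariant under translations from $\Lambda$, then there are $a,b\ge0$ such that $\oZ P$ is a translate of $aP+b(-P)$ for every $P\in\lpn$.
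\end{theo}

Two questions are not settled here. We do not classify the vector valued valuations $\oz$, which only translate the bodies. In Theorem \ref{equi}, we do not determine all the inequalities among the constants and the weights of $\mu_P$ that make the right side of \eqref{rep} convex.

The proofs reduce everything to polytopes in a hyperplane that misses the origin. On such a hyperplane, $\Gamma$ acts as a subgroup of finite index of the affine unimodular group, translations included. In the equivariant case we use Theorem \ref{BLequi} in dimension $n-1$ and a theorem of Dani on invariant measures.

\section{Preliminaries}

For convex bodies we refer to \cite{Schneider}. Square brackets denote convex hulls, and $\lin$ and $\aff$ denote linear and affine hulls. A lattice hyperplane is a hyperplane spanned affinely by lattice points. A lattice simplex is unimodular if the edges at a vertex extend to a basis of the lattice. We set $t_+=\max\{t,0\}$ and $t_-=\max\{-t,0\}$.

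\subsection{The inclusion-exclusion principle}

McMullen \cite{McMullen09} proved that a real valued valuation $\varphi$ on lattice polytopes respects all linear relations among indicator functions. In particular, it is determined by its values on lattice simplices. We use two standard relations.

If $z\in\aff P\setminus P$ is a lattice point, then
\begin{equation}\label{place}
\varphi([P,z])=\varphi(P)+\sum_E\varepsilon_E\big(\varphi([E,z])-\varphi(E)\big).
\end{equation}
Here $E$ runs through the non-empty faces of the facets of $P$ visible from $z$. The integers $\varepsilon_E$ do not depend on $\varphi$, and $\varepsilon_E=1$ for facets. Adding vertices one at a time, we see that a non-negative valuation which vanishes in dimensions below $k$ is monotone on $k$-dimensional polytopes. Taking $z=o$ and dissecting $P_o$ into pyramids with apex $o$, we obtain the following fact.

\begin{lemma}\label{pyramid}
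The indicator function of $P\in\lpn$ is an integer combination of those of $\{o\}$, $E$ and $[o,E]$, where $E$ runs through the faces of $P$ with $o\notin\aff E$.
\end{lemma}

Next, let $A$ be a finite set of lattice points that has, up to scaling, exactly one affine dependence. Let $I\subset A$ consist of the points with positive coefficient, or of those with negative coefficient. The simplices $[A\setminus\{x\}]$, $x\in I$, triangulate $[A]$, so
\begin{equation}\label{circuit}
\varphi([A])=\sum_{\emptyset\ne J\subset I}(-1)^{|J|-1}\varphi([A\setminus J]).
\end{equation}

If $\varphi$ is a valuation, then so is $P\mapsto\varphi([P,z])$ for a fixed lattice point $z$. So is the function that equals $\varphi(F(P,u))$ when $h(P,u)=j$ and vanishes otherwise, for fixed $u$ and $j$.

\subsection{Shears and invariant measures}

A shear is a map $x\mapsto x+\lambda(x)w$, where $\lambda$ is an affine function that is constant in direction $w$. Set $\G_m=\SL_m(\Z)\ltimes\Z^m$. A subgroup of finite index in $\slnz$ or $\G_m$ contains a power of each shear of the full group. If $H$ is a lattice hyperplane of $\R^n$ with $o\notin H$, and $\Gamma$ has finite index in $\slnz$, then the stabilizer of $H$ in $\Gamma$ acts on $H$, in lattice coordinates, as a subgroup of finite index of $\G_{n-1}$.

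\begin{lemma}[Dani]\label{dani}
Let $k\ge2$. A Radon measure $\mu$ on $\R^k\setminus\{o\}$ that is invariant under a subgroup of finite index of $\SL_k(\Z)$ and vanishes on all rational lines through $o$ is a multiple of Lebesgue measure.
\end{lemma}

\begin{proof}
For $k=2$ this is the dual form of Dani's theorem \cite{Dani78,Dani79} that a locally finite ergodic measure for the horocycle flow on a quotient of $\SL_2(\R)$ by such a subgroup is the Haar measure or is carried by a periodic orbit.

Let $k\ge3$. Let $X_i$ be the set of points that have two $\Q$-independent coordinates other than the $i$th. Shears act on each line of direction $e_i$ in $X_i$ by a dense group of translations. Hence the restriction of $\mu$ to $X_i$ is invariant under all translations along $e_i$. Every point outside the rational lines lies in all $X_i$ for a suitable lattice basis. So all rational hyperplanes through $o$ are null sets. Then $\mu$ is concentrated on each $X_i$ and is translation invariant.
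\end{proof}

\subsection{Valuations on cones}

Cones are convex, rational and polyhedral, with apex $o$. A valuation on cones is understood to respect all linear relations among indicator functions. An example is $\iota$, where $\iota(D)=(-1)^{\dim D}$ if $D$ is a subspace and $\iota(D)=0$ otherwise.

\begin{lemma}\label{cones}
Let $\theta\ge0$ be a valuation on the cones in $\R^d$ that is invariant under a subgroup of finite index of $\SL_d(\Z)$.
\begin{itemize}
\item[(i)] If $d\ge2$ and $\theta$ vanishes on all non-zero subspaces, then $\theta=0$.
\item[(ii)] If $d\ge3$, then $\theta=\alpha+\beta\iota$ with constants $\alpha\ge|\beta|$.
\end{itemize}
\end{lemma}

\begin{proof}
Summing over cosets gives an $\SL_d(\Z)$ invariant valuation $\bar\theta\ge\theta$. Let $\bar\theta_j$ be its value on the $j$-dimensional cones generated by part of a lattice basis. For $j\ge2$, splitting such a cone at the sum of two generators gives $\bar\theta_j=2\bar\theta_j-\bar\theta_{j-1}$. Every cone can be subdivided into such cones, so $\bar\theta$ is a linear combination of $1$ and $\iota$. This proves (i) and shows that $\theta$ is bounded.

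For (ii), let $D=\cone(p_0,p_1,p_2,K)$ be simplicial, where $K$ is a possibly empty set of further generators, and let $D_0=\cone(p_0,p_2,K)$. Choose rational coordinates on the span of the $p_i$ in which $p_i=\gamma(i)$, where $\gamma(t)=(1,t,t^2)$. The map $\gamma(t)\mapsto\gamma(t+1)$ extends to a rational unipotent map that fixes $K$. Some power $g$ of it, with exponent at least $3$, lies in the subgroup. The convex hull of $D,gD,\dots,g^{N-1}D$ arises from that of $D_0,gD_0,\dots,g^{N-1}D_0$ by attaching the $N$ caps $g^jD$ along $g^jD_0$. Hence $N(\theta(D)-\theta(D_0))$ is bounded, and $\theta(D)=\theta(D_0)$.

It follows that $\theta$ has a constant value $\alpha$ on simplicial cones of dimension at least $2$. Splitting a two-dimensional cone shows that it has the same value on rays. Thus $\theta=\alpha+\beta\iota$, and $\theta\ge0$ gives $\alpha\ge|\beta|$.
\end{proof}

\section{Contravariant valuations}

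In this section $n\ge3$, and $\oZ$ is a $\Gamma$ contravariant Minkowski valuation, where $\Gamma$ has finite index in $\slnz$.

\subsection{Polytopes in a hyperplane}

The first lemma is proved by the shear argument of \cite{BL}.

\begin{lemma}\label{low}
If $P\subset u^\perp$ for a primitive vector $u$, then $\oZ P\subset\R u$. In particular, $\oZ P=\{o\}$ if $\dim\lin P\le n-2$.
\end{lemma}

\begin{proof}
Let $w\in u^\perp\cap\Z^n$. For infinitely many $j$, the shear $x\mapsto x+j(u\cdot x)w$ lies in $\Gamma$. It fixes $P$, so $\oZ P$ is invariant under $\xi\mapsto\xi-j(\xi\cdot w)u$. Since $\oZ P$ is bounded, it lies in $w^\perp$.
\end{proof}

\begin{lemma}\label{zono}
Let $S$ be a lattice $(n-1)$-simplex whose affine hull $H$ misses $o$ and has normal $u$. Then $\oZ S$ and $\oZ[o,S]$ are zonotopes, and each of their edges is parallel to $u$ or orthogonal to $\lin R$ for a facet $R$ of $S$.
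\end{lemma}

\begin{proof}
For lattice polytopes $P\subset H$, let $f(P,y)$ be either $h(\oZ P,y)$ or $h(\oZ[o,P],y)$. Then $f(gP,gy)=f(P,y)$ for $g\in\Gamma$ preserving $H$. The translations of $H$ by a full sublattice are induced by elements of $\Gamma$ that fix $u^\perp$ pointwise. Let $B\subset H$ be an $(n-1)$-dimensional lattice parallelepiped with edge vectors in that sublattice. Write $B=Q+[o,w]$, where $w$ is any one of its edge vectors.

For $y\in u^\perp$ we have
$$f(Q+[o,Nw],y)=f(Q,y)+N\chi(y)$$
with a sublinear function $\chi$. Let $g\in\Gamma$ be a shear $x\mapsto x+\lambda(x)w$ with $\lambda$ non-zero on $u^\perp$. For large $K$, cut the prism between $Q$ and $gQ+(K+N)w$ once at $Q+Nw$ and once at $gQ+Kw$. This shows that $Q$ and $gQ$ give the same function $\chi$. Hence $\chi(y+j\lambda(y)w)=\chi(y)$ for all $j\in\Z$, and so $\chi(\pm w)=0$.

Fix $y\in\pm H$. The second derivative of $t\mapsto f(P,y+tw)$ is a positive measure of total mass $f(P,w)+f(P,-w)$. For $P=Q+[o,Nw]$ this mass does not depend on $N$. For $P=Q+jw$ the measure is concentrated where the line meets $\lin(Q+jw)$, by Lemma \ref{low}. Away from all these points the measure is therefore additive over the $N$ translates of $B$, and each translate contributes the same mass. So this mass is zero.

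Call the linear hulls of the facets of the tiling of $H$ by translates of $B$ the grid hyperplanes. On each cell that they cut out of $\pm H$, the convex function $f(B,\cdot)$ is affine in each of the $n-1$ edge directions, and hence it is affine.

Choose $B\supset S$ and add the vertices of $B$ to $S$ one at a time. By \eqref{place} and Lemma \ref{low}, $f(B,\cdot)-f(S,\cdot)$ is a convex function plus a linear combination of support functions of segments. Each segment is orthogonal to a hyperplane that either is $\lin R$ for a facet $R$ of $S$ or contains a vertex of $B$. Thus $f(S,\cdot)$ is locally linear outside these hyperplanes, the grid hyperplanes and $u^\perp$.

Any given hyperplane other than $u^\perp$ and the $\lin R$ is missing from this list for a suitable $B$. So $f(S,\cdot)$ is the support function of a polytope whose edges are parallel to the $n+1$ stated directions. Any three of these directions are linearly independent, so all two-dimensional faces are parallelograms. As in \cite{BL}, we conclude from \cite[Theorem 3.5.2]{Schneider} that the polytope is a zonotope.
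\end{proof}

\subsection{The lengths of the generators}

By Lemmas \ref{pyramid}, \ref{low} and \ref{zono}, every $P\in\lpn$ has a finite representation
\begin{equation}\label{gen}
h(\oZ P,y)=\oz(P)\cdot y+\sum_{\pm u}m_u(P)\,|u\cdot y|,
\end{equation}
with one term for each pair of opposite primitive vectors. The coefficients are unique. So $\oz$ is a $\Gamma$ contravariant valuation, $m_u=m_{-u}$ is a valuation, and $m_{g^{-t}u}(gP)=m_u(P)$ for $g\in\Gamma$. Convexity gives $m_u\ge0$.

Fix $u$, write $\varphi=m_u$, and call $u\cdot x$ the height of $x$. Call a simplex of constant height \emph{special} if it has dimension $n-1$ or linear hull $u^\perp$. The same three lemmas show that
\begin{equation}\label{special}
\varphi(S)=0\quad\text{if the simplex $S$ has no special face.}
\end{equation}

\begin{lemma}\label{sides}
Let $R$ be a special simplex. There are numbers $\varphi_\pm(R)$ with sum $\varphi(R)$ such that $\varphi([R,z])=\varphi_+(R)$ for all lattice points $z$ above $R$, and $\varphi([R,z])=\varphi_-(R)$ for all lattice points $z$ below $R$.

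If $\dim R=n-2$ and $[R,z,z']$ is an $n$-simplex with $z,z'\notin u^\perp$, then $\varphi([R,z,z'])$ equals $\varphi_+(R)$ if both points are above $R$, equals $\varphi_-(R)$ if both are below, and vanishes otherwise.
\end{lemma}

\begin{proof}
First let $\dim R=n-2$. Project along $\aff R$ onto a plane, so that $R$ becomes the origin and $u^\perp$ the horizontal axis. For lattice points outside $u^\perp$, write $\varphi(z)=\varphi([R,z])$ and $\varphi(z,z')=\varphi([R,z,z'])$. Apply \eqref{circuit}, for both choices of $I$, to the vertices of $R$ together with two or three such points. By \eqref{special}, all terms that omit a vertex of $R$ vanish. (For $n=3$ we move points along their rays in the plane so that no three have the same height.) We find that $\varphi(z)$ and $\varphi(z,z')$ depend only on the rays through the projected points, and that
\begin{itemize}
\item[(a)] $\varphi(z_1,z_3)=\varphi(z_1,z_2)+\varphi(z_2,z_3)-\varphi(z_2)$ if $z_2$ is strictly between $z_1$ and $z_3$,
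\item[(b)] $\varphi(z)+\varphi(z')=\varphi(R)$ if the rays are opposite,
\item[(c)] $\sum_{i<j}\varphi(z_i,z_j)=\sum_i\varphi(z_i)-\varphi(R)$ if three rays positively span the plane.
\end{itemize}

Take a shear $g\in\Gamma$ that fixes $u^\perp$ pointwise and acts non-trivially on the plane. Let $z,z'$ be on different sides of the axis and not opposite. Replacing $g$ by its inverse if necessary, we may assume that $g^jz$ is between $z$ and $z'$ for all $j\ge1$. With $\epsilon=\varphi(z,gz)-\varphi(z)$, relation (a) gives
$$\varphi(z,g^jz)=\varphi(z)+j\epsilon,\qquad \varphi(g^jz,z')=\varphi(z,z')-j\epsilon.$$
Since $\varphi\ge0$, we get $\epsilon=0$. For large $j$, relation (c) applies to $g^jz,g^{-j}z,z'$ and yields
$$\varphi(z)+\varphi(z')-\varphi(R)=\varphi(g^jz,z')+\varphi(g^{-j}z,z')\ge0.$$
Together with (b), this shows that $\varphi(z')$ is at least the value on the ray opposite to $z$. As $z$ and $z'$ are arbitrary, $\varphi$ is constant on the rays of each side, and the two constants add up to $\varphi(R)$. The last display then gives $\varphi(z,z')=0$. Finally, let $z_1,z_2$ be on the same side. Choose $z_3$ on the other side with $z_2$ between $z_1$ and $z_3$. Then (a) gives $\varphi(z_1,z_2)=\varphi(z_2)$.

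Now let $\dim R=n-1$. Apply \eqref{circuit}, for both choices of $I$, to the vertices of $R$ and two points $z,z'\notin\aff R$ that are not both in $u^\perp$. Group the terms according to the face $R'$ of $R$ that they retain. If $R'\ne R$, the group has sum zero, by \eqref{special} and the first part of the proof. What remains is $\varphi([R,z])=\varphi([R,z'])$ for points on the same side, and $\varphi([R,z])+\varphi([R,z'])=\varphi(R)$ for points on different sides. Two points of $u^\perp$ are compared by means of a third point.
\end{proof}

\subsection{Proof of Theorem \ref{contra}}

For a $\Gamma$ weight, each function $P\mapsto\psi_u(F(P,u))$ is a non-negative valuation. So the formula defines a $\Gamma$ contravariant Minkowski valuation.

Conversely, let $\oZ$ be given. For a lattice polytope $Q$ on which $u\cdot x$ is constant, set $\psi_u(Q)=m_u([Q,z])$, where $z$ is a lattice point below $Q$. For fixed $z$ this is a non-negative valuation in $Q$. By \eqref{special} and Lemma \ref{sides}, its values on simplices do not depend on $z$, and they vanish on simplices that are not special. Hence $(\psi_u)$ is a well defined $\Gamma$ weight. The same two statements give
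$$m_u(S)=\psi_u(F(S,u))+\psi_{-u}(F(S,-u))$$
for every simplex $S$. Both sides are valuations, so this holds on $\lpn$. Now \eqref{gen} is the required formula. \qed

\section{Equivariant valuations}

\subsection{Summands and the proof of Theorem \ref{finite}}

\begin{lemma}\label{summand}
Let $m\ge3$ and $a_0,b_0>0$. Let $\oY$ be a Minkowski valuation on $\lpm$ such that $\oY P$ is a summand of $a_0P+b_0(-P)$ for every $P$. Then there are $a,b\ge0$ such that $\oY P$ is a translate of $aP+b(-P)$ for every $P$.
\end{lemma}

\begin{proof}
A summand of a polytope is determined up to translation by the ratios of its edge lengths to the corresponding ones of the polytope. These ratios agree on the edges of a triangular face and on opposite edges of a parallelogram. For a simplex $S$, the proper faces of $a_0S-b_0S$ are the sets $a_0F-b_0F'$, where $F,F'$ are disjoint faces of $S$. If $\dim S\ge3$, triangles and parallelograms connect all edges with $\dim F=1$, and also all edges with $\dim F'=1$. So $\oY S$ is a translate of $a(S)S+b(S)(-S)$.

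Let $R$ be a facet of such a simplex $S=[R,z]$. Choose a lattice point $z'$ such that $[z,z']$ crosses the relative interior of $R$. Then
$$\oY S+\oY[R,z']=\oY[S,z']+\oY R.$$
Let $e$ be an edge of $R$. Choose $v$, generic among the vectors orthogonal to $e$, with $F(R,v)=e$, with $z'$ higher than $e$ and with $z$ lower. The faces of $\oY[R,z']$ and $\oY[S,z']$ with normals $\pm v$ are points. Hence the faces of $\oY R$ and $\oY S$ with these normals are translates of each other. It follows that $\oY R$ is a translate of $a(S)R+b(S)(-R)$, and this body determines $a(S)$ and $b(S)$. Any two simplices of dimension at least $2$ are joined by a chain of facet relations. So the constants do not depend on the simplex.

For a segment $e$, use two triangles that form a convex quadrilateral with diagonal $e$, and compare the faces with a normal orthogonal to $e$. This shows that $\oY e$ has $a+b$ times the length of $e$. Points are mapped to points. The statement now holds for all simplices, and hence for all lattice polytopes.
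\end{proof}

\noindent{\bf Proof of Theorem \ref{finite}.}
The groups $\Gamma$ and $\Lambda$ generate a subgroup of finite index of $\G_n$. Let $g$ run through representatives of its right cosets, and let $g_0$ be the linear part of $g$. The sum of the operators $P\mapsto g_0^{-1}\oZ(gP)$ satisfies the hypotheses of Theorem \ref{BLequi}. Hence Lemma \ref{summand} applies to $\oZ$. \qed

\subsection{Polytopes in a hyperplane}\label{sechyp}

Until the end of Section \ref{secprop}, let $m\ge4$ and let $\Gamma$ be a subgroup of finite index of $\G_m$. Let $\cA$ be the space of affine functions on $\R^m$. We consider a function $f:\lpm\times\cA\to\R$ that is a valuation in its first argument, is sublinear in its second, and satisfies
$$f(gP,v)=f(P,v\circ g)\quad\text{for }g\in\Gamma.$$
A \emph{moment function} of $P$ is a linear function of $v$ plus $\int_P|v|\dd\mu$. Here the finite signed measure $\mu$ is the sum of an atomic measure on $P\cap\Q^m$ and of multiples of Lebesgue measure on the faces of $P$ of dimensions $m$ and $m-1$.

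\begin{prop}\label{hyper}
There are constants with $a,b,a+c,b+d\ge0$ such that, for every $P\in\lpm$,
$$f(P,v)-a\max_Pv-b\max_P(-v)-c\,(\max_Pv)_+-d\,(\max_P(-v))_+$$
is a moment function of $P$.
\end{prop}

Let $\bar f(P,v)=\sum_gf(gP,v\circ g^{-1})$, where $g$ runs through representatives of the right cosets of $\Gamma$. This function satisfies the same hypotheses for the full group $\G_m$. The non-negative quantities attached to $f$ below are additive in $f$. To prove that one of them vanishes, we may therefore replace $f$ by $\bar f$.

The value $f(P,v)$ depends only on the restriction of $v$ to $P$. Indeed, let $\eta$ be an integral affine function that vanishes on $P$. The shears $x\mapsto x+j\eta(x)w$ in $\Gamma$ show that $f(P,v+j\eta)$ is bounded in $j$ for suitable $v$. Hence $f(P,\pm\eta)=0$, and sublinearity gives the claim.

Define
$$f^\pm(P,v)=\lim_{t\to\infty}\big(f(P,v\pm t)-tf(P,\pm1)\big).$$
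These limits are monotone. They are sublinear in $v$ and are valuations in $P$.

\begin{lemma}\label{faces}
There are $a_\pm,b_\pm\ge0$ such that $f^\pm(P,v)-a_\pm\max_Pv-b_\pm\max_P(-v)$ is linear in $v$ for every $P$.
\end{lemma}

\begin{proof}
It suffices to treat $f^+$. Since $f^+(P,v+t)=f^+(P,v)+tf(P,1)$, we may restrict to linear functions $v=\xi$. By the Betke \& Kneser theorem, $\bar f(P,1)=\sum_ic_iL_i(P)$. Recall from \cite[Section 3]{BL} the $\SL_m(\Z)$ equivariant valuations $\ell_i$ defined by
$$\sum_{x\in kP\cap\Z^m}x=\sum_{i=1}^{m+1}\ell_i(P)k^i.$$
They satisfy $\ell_{i+1}(P+x)=\ell_{i+1}(P)+L_i(P)x$. Hence $\bar f^+(P,\xi)-\sum_ic_i\,\xi(\ell_{i+1}(P))$ is the support function of a valuation to which Theorem \ref{BLequi} applies. The body with support function $f^+(P,\cdot)$ is a summand of its value at $P$, and Lemma \ref{summand} finishes the proof.
\end{proof}

Let $M(P,v)$ be the second derivative of the convex function $t\mapsto f(P,v-t)$. It is a positive measure on $\R$ of total mass $f(P,1)+f(P,-1)$. Set $T=f-f^+\ge0$. Then
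\begin{equation}\label{TM}
T(P,v-t)=\int(t-r)_+\dd M(P,v)(r),\qquad \int r\dd M(P,v)(r)=f^+(P,v)-f^-(P,v).
\end{equation}
Both $T$ and $M$ are valuations in $P$.

\subsection{The support of $M$}

\begin{lemma}\label{support}
If $v\ge0$ on $P$, then $T(P,v)=0$. The measure $M(P,v)$ is concentrated on the interval $v(P)$.
\end{lemma}

\begin{proof}
The second statement follows from the first, applied to $f(P,v)$ and to $f(P,-v)$. For the first we may assume that $\Gamma=\G_m$. It holds for points, by homogeneity.

\smallskip\noindent{\it Step 1. Let $S'=[q_1,\dots,q_k,q_1+w]$ be a unimodular simplex, and let $S=[q_1,\dots,q_k]$. If $v\ge0$ on $S'$ and $v$ is constant in direction $w$, then $T(S',v)=T(S,v)$.}

On $\aff S'$, describe an arbitrary $v$ by $\tau=(v(q_1),\dots,v(q_k))$ and $s=v(q_1+w)-v(q_1)$. Set
$$D_i(\tau,s)=f([S,q_i+w],v)-f(S,v),\qquad\chi_i(\tau)=D_i(\tau,0).$$
The functions $D_i$ are Lipschitz. For $p\in\Z^k$, a shear $g_p\in\G_m$ maps each $q_i$ to $q_i+p_iw$, and $v\circ g_p$ is described by $(\tau+sp,s)$. Let $p\ge0$. Every monotone lattice path from $0$ to $p$ gives a triangulation of the prism $[S,g_pS]$. Hence $f([S,g_pS],v)-f(S,v)$ is the sum of the terms $D_i(\tau+sp',s)$ over the steps $p'\to p'+e_i$ of the path.

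Taking $s=0$ and $p=Ne_i$ with $N\to\infty$ shows that $\chi_i$ is sublinear. Next compare the two paths from $0$ to $N(e_i+e_j)$ along the sides of a square, with $s=\delta/N$. Multiplying by $s$ and letting $N\to\infty$ shows that $\sum_i\chi_i\dd\tau_i$ has integral zero around every coordinate square. So $\partial_j\chi_i=\partial_i\chi_j$ almost everywhere. With $\chi=\sum_i\chi_i$ and $\mathbf 1=(1,\dots,1)$, sublinearity gives
$$\partial_j\chi=\sum_i\partial_i\chi_j\le\chi_j(\mathbf 1).$$
Thus $\chi(\tau)-\sum_j\chi_j(\mathbf 1)\tau_j$ is non-increasing in each variable. It vanishes at the non-negative multiples of $\mathbf 1$, and hence for all $\tau\ge0$. So $\chi$ is linear for $\tau\ge0$, and so is each of its convex summands. Therefore
$$T(S',v)-T(S,v)=\chi_1(\tau)-\lim_{t\to\infty}\big(\chi_1(\tau+t\mathbf 1)-t\chi_1(\mathbf 1)\big)=0.$$

\smallskip\noindent{\it Step 2. Segments.}
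All primitive segments are equivalent, so for them $T([x,y],v)=t(v(x),v(y))$ with a symmetric function $t$ that is positively homogeneous of degree one. Let $0\le\alpha<\beta$ and $\gamma=(\alpha+\beta)/2$. In $\R^3\subset\R^m$ take
$$x=o,\qquad y=(1,1,2),\qquad Q=[0,1]^2\times\{1\},\qquad v=\alpha+(\gamma-\alpha)x_3.$$
We compute $T$ for the octahedron $[x,y,Q]$ in two ways. It is the union of the four unimodular tetrahedra $[x,y,z,z']$, where $[z,z']$ is an edge of $Q$. By Step 1, each has the same value as $[x,y,z]$, so the octahedron has the value $T([x,y],v)=t(\alpha,\beta)$. It is also the union of $[x,Q]$ and $[y,Q]$. Cutting $Q$ into two triangles and using Step 1, we find the values $t(\alpha,\gamma)$, $t(\gamma,\beta)$ and $0$ for $[x,Q]$, $[y,Q]$ and $Q$. Hence $t(\alpha,\beta)=t(\alpha,\gamma)+t(\gamma,\beta)$.

The function $r\mapsto t(r,r+1)$ is non-increasing and tends to $0$, by the definition of $T$. Iterating the identity and using homogeneity, we obtain for $N$ a power of $2$
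$$t(\alpha,\beta)\le\frac{\beta-\alpha}N\sum_{j=0}^{N-1}t(j,j+1).$$
Letting $N\to\infty$ gives $t(\alpha,\beta)=0$. The lemma follows for all segments.

\smallskip\noindent{\it Step 3. Induction on $k=\dim P\ge2$.}
By continuity we may assume that $v$ has a rational linear part. Choose lattice coordinates on $\aff P$ in which $v$ depends only on $x_k$. Let $B\supset P$ be a lattice box with $v\ge0$ on $B$. The standard triangulation of $B$ consists of unimodular simplices that each have an edge of direction $e_1$. By Step 1 and induction, $T(B,v)=0$. By induction and \eqref{place}, $T(P,v)\le T(B,v)$.
\end{proof}

\subsection{Cones}

Let $x\in\Z^m$ and let $C$ be a pointed cone. Let $\cA_C$ be the open convex cone of those $v\in\cA$ whose linear part is positive on $C\setminus\{o\}$. For $v\in\cA_C$, set $T(x+C,v)=T(P,v)$. Here $P$ is any lattice polytope that has the vertex $x$ with tangent cone $C$ and satisfies $v\ge0$ at all other vertices.

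This does not depend on $P$. Any two choices are enlarged to the same polytope by adding lattice points far out on the edges of $x+C$. No facet through $x$ is visible from such a point, so by \eqref{place} and Lemma \ref{support} the value of $T$ does not change. Define the locally finite measure $M(x+C,v)$ by the first formula of \eqref{TM}. Truncating by a common hyperplane shows that $T$ and $M$ are valuations in $C$.

Near a given $v$ we can use a single polytope $P$ on which $v$ has a unique maximum and a unique minimum. By Lemma \ref{faces}, $f^+(P,\cdot)$ is then linear near $v$. Hence $T(x+C,\cdot)$ is sublinear on $\cA_C$. It vanishes when $v(x)\ge0$, so
\begin{equation}\label{mono}
T(x+C,v')\le T(x+C,v)\quad\text{if }v,v'\in\cA_C\text{ and }v'\ge v\text{ on }x+C.
\end{equation}

\begin{lemma}\label{measure}
There is a unique positive Radon measure $\mu(x,C)$ on $x+C$ such that $M(x+C,v)=v_*\mu(x,C)$ for all $v\in\cA_C$. Equivalently, $T(x+C,v)=\int v_-\dd\mu(x,C)$.
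\end{lemma}

\begin{proof}
To simplify notation, use $x$ as the origin. Suppose that a signed Radon measure $\mu$ on $C$ satisfies $\xi_*\mu=0$ for all linear $\xi\in\cA_C$. Then $\int\rho\circ\xi\dd\mu=0$ for every smooth $\rho$ that vanishes near $+\infty$. Each such $\rho$ is a derivative of any order of another one. Differentiating with respect to $\xi$ therefore gives $\int p\cdot(\rho\circ\xi)\dd\mu=0$ for all polynomials $p$. So $\mu=0$, which proves uniqueness.

We record some consequences, valid in all dimensions for which existence is known. By uniqueness, $\mu(x,C)$ is $\Gamma$ equivariant and is a valuation in $C$. It is also \emph{local}: if two cones agree near a point $y\ne o$, then their measures agree near $y$. Indeed, cutting off a piece that avoids $y$ does not change the measure near $y$, and both cones can be cut down to the same cone. For an arbitrary cone $D$ we can therefore define a positive measure $\mu(x,D)$ on $D\setminus\{o\}$, by gluing the measures of its intersections with small pointed cones. This measure is finite on bounded sets and is a valuation in $D$. In particular,
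$$\mu(x,D\cap\{\eta\ge0\})\le\mu(x,D)+\mu(x,D\cap\{\eta=0\})$$
for rational linear $\eta$. Hence, if a cone $W$ is defined in $\lin W$ by $N$ inequalities, then $\mu(x,W)$ is bounded outside $o$ by a sum of at most $2^N$ measures $\mu(x,L)$, for subspaces $L\subset\lin W$.

Moreover, the $\mu(x,L)$-measure of a fixed ball tends to $0$ as the length of the shortest non-zero lattice vector of $L$ tends to infinity. To see this, use a reduced basis of $L\cap\Z^m$. In the corresponding coordinates the ball lies in a cube about $o$ whose side tends to $0$. The pairs formed by $x$ and such a basis fall into finitely many orbits of $\Gamma$, and for each orbit the measure of the punctured cube tends to $0$.

We prove existence by induction on $k=\dim C$. For $k\le1$ it follows from homogeneity. Let $k\ge2$, and fix a linear $\xi_0\in\cA_C$ and $\delta>0$. Cut $C$ by rational hyperplanes of $\lin C$ into $k$-dimensional cones $C_i$ whose sections with $\{\xi_0=1\}$ have diameter less than $\delta$. The indicator function of $C$ is the sum of those of the $C_i$ and of an integer combination of those of cones $W$ in the cutting hyperplanes. Let $\nu'$ be the corresponding combination of the measures $\mu(x,W)$. Perturb the hyperplanes so that they contain no short lattice vectors. By the two preceding paragraphs, we can achieve that $\nu'$ has total variation less than $\delta$ on $\{0<|y|\le1/\delta\}$.

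Choose a ray in each $C_i$. Let $\nu_i$ be the positive measure on this ray with $(\xi_0)_*\nu_i=M(C_i,\xi_0)$, and set $\nu=\nu'+\sum_i\nu_i$. Then $(\xi_0)_*\nu=M(C,\xi_0)$. So $\nu(\{o\})\ge0$, and the measures $\nu$ are uniformly bounded on compact sets. Along a subsequence $\delta\to0$, they converge vaguely to a positive measure $\mu$ on $C$.

Let $\xi\in\cA_C$ be linear, and let $\lambda_i\xi_0$ be the multiple of $\xi_0$ that agrees with $\xi$ on the $i$th ray. On $C_i$, the function $\xi$ lies between $(1\pm\kappa\delta)\lambda_i\xi_0$, where $\kappa$ does not depend on $i$ or $\delta$. For $t>0$ and small $\delta$, \eqref{mono} gives
$$\Big|T(C_i,\xi-t)-\int(t-\xi)_+\dd\nu_i\Big|\le4\kappa\delta t\,\nu_i(\{0<\xi\le2t\}).$$
Summing over $i$ and letting $\delta\to0$, we obtain $T(C,\xi-t)=\int(t-\xi)_+\dd\mu$.
\end{proof}

\subsection{The measures $\mu(x,C)$}

\begin{lemma}\label{bulk}
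If $L$ is a rational subspace of dimension $k\ge2$, then $\mu(x,L)$ is the sum of a multiple of Lebesgue measure on $x+L$ and a measure concentrated on $\Q^m$.
\end{lemma}

\begin{proof}
By Lemma \ref{dani}, it suffices to show that the irrational points on rational lines through $x$ form a null set. We may assume that $\Gamma=\G_m$, $x=o$ and $L=\R^k$. Write $\mu=\mu(o,L)$. There is a measure $\sigma$ on the positive irrational numbers such that the part of $\mu$ in question is the sum of the images of $\sigma$ under the maps $r\mapsto rp$, with $p$ primitive. Since $\mu$ is finite on the unit ball,
\begin{equation}\label{small}
\int_{(0,1]}r^{-k}\dd\sigma(r)<\infty.
\end{equation}

Let $C$ be the positive orthant. The half-open cube $U=[0,1)^k$ is an integer combination of lattice polytopes, so we can set $E(\xi)=\int e^{-r}\dd M(U,\xi)(r)$ for linear $\xi=(\xi_1,\dots,\xi_k)$. This is a continuous function of $\xi$, because $f$ is continuous and the supports are bounded. Tiling $C$ by translates of $U$ and using Lemma \ref{support}, we get
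$$\int e^{-\xi}\dd\mu(o,C)=E(\xi)\prod_{i=1}^k(1-e^{-\xi_i})^{-1}\qquad\text{if all }\xi_i>0.$$
For $s>0$, let $\pi_s$ be the image under $y\mapsto y_k$ of the measure
$$s^{k-1}e^{-s(y_1+\dots+y_{k-1})}\dd\mu(o,C)(y).$$
As $s\to0$, the Laplace transform of $\pi_s$ at $\lambda>0$ tends to $E(0,\dots,0,\lambda)/(1-e^{-\lambda})$. Hence $\pi_s$ converges vaguely to the sum $\pi$ of the translates of $M(U,y_k)$ by $0,1,2,\dots$. This measure has period $1$ on $(0,\infty)$.

We compute the limit in a second way. Consider a $j$-dimensional face of $C$ that contains $e_k$. By locality, $\mu(o,C)$ is preserved on the relative interior of this face by the $j-1$ shears $y_i\mapsto y_i+y_k$ of the face. Summing over these shears produces the factor $(1-e^{-sy_k})^{1-j}$. So on compact subsets of $(0,\infty)$ the proper faces contribute $O(s)$, and
$$\pi=(y_k)_*\big(y_k^{1-k}\mu|_D\big)\quad\text{on }(0,\infty),\qquad D=\{0<y_i\le y_k\text{ for all }i\}.$$
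The number of primitive $p\in D$ with $p_k=q$ is $q^{k-1}\epsilon_q$, where $\epsilon_q=\sum_{l\mid q}\mbox{m\"ob}(l)\,l^{1-k}\in(0,1]$ and m\"ob is the M\"obius function. The Lebesgue part of $\mu$ contributes a multiple of Lebesgue measure to $\pi$, and the rational points contribute a measure on $\Q$. It follows that the measure
$$\pi'(A)=\int\sum_{q:\,qr\in A}\epsilon_q\,r^{1-k}\dd\sigma(r)$$
also has period $1$ on $(0,\infty)$.

Let $0<\delta<1$. On the one hand, $\pi'((0,\delta])\le\delta\int_{(0,\delta]}r^{-k}\dd\sigma$. On the other hand, $\pi'((0,\delta])$ is the average of $\pi'((j,j+\delta])$ over $0\le j<N$. For irrational $r$, Weyl's equidistribution theorem, applied to the multiples of each $l$, gives
$$\lim_{N\to\infty}\frac1N\sum_{q\le N/r,\ \{qr\}\le\delta}\epsilon_q=\frac\delta r\sum_{l\ge1}\frac{\mbox{m\"ob}(l)}{l^{k}}=\frac{\delta}{r\,\zeta(k)}.$$
By Fatou's lemma, $\int r^{-k}\dd\sigma\le\zeta(k)\int_{(0,\delta]}r^{-k}\dd\sigma$. Letting $\delta\to0$ and using \eqref{small}, we get $\sigma=0$.
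\end{proof}

For a polyhedron $P$, let $\iota_p(P)=(-1)^{\dim P}$ if $p$ is in the relative interior of $P$, and let $\iota_p(P)=0$ otherwise. Let ${\cal H}^j$ denote Hausdorff measure.

\begin{lemma}\label{explicit}
There are numbers $\omega\ge0$, $\omega(E)\ge0$ for the half-spaces $E$ bounded by lattice hyperplanes, and $\alpha(p)\ge|\beta(p)|$ for $p\in\Q^m$, such that the measure
\begin{equation}\label{muP}
\mu_P=\omega\,{\cal H}^m|_P+\sum_{E\supset P}\omega(E)\,{\cal H}^{m-1}|_{P\cap\partial E}+\sum_{p\in P\cap\Q^m}\big(\alpha(p)+\beta(p)\iota_p(P)\big)\delta_p
\end{equation}
satisfies $\mu_{x+C}=\mu(x,C)$ outside $x$, for every $x\in\Z^m$ and every pointed cone $C$.
\end{lemma}

\begin{proof}
We first fix $x$ and allow the numbers to depend on it. For a non-zero rational subspace $L$, let $L^\circ$ be the set of points of $L$ that lie in no smaller rational subspace. For a cone $D$ in $\R^m/L$, let $\theta_L(D)$ be the restriction to $x+L^\circ$ of $\mu(x,\tilde D)$, where $\tilde D$ is the preimage of $D$. By locality, these measures determine $\mu(x,C)$ outside $x$: at a point of $x+L^\circ$ we use the tangent cone of $x+C$ modulo $L$. On each Borel set, $\theta_L$ is a non-negative valuation that is invariant under a subgroup of finite index of the unimodular group of $\R^m/L$.

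Let $\dim L\ge2$. By Lemma \ref{dani}, $\theta_L(D)$ is a multiple of Lebesgue measure on $x+L$. By Lemma \ref{bulk}, it vanishes when $D$ is a non-zero subspace. If $L$ has codimension at least $2$, then $\theta_L=0$ by Lemma \ref{cones}(i). If $L$ is a hyperplane, then $\theta_L(\{o\})$ is the sum of the values on the two half-lines, and we obtain the second term of \eqref{muP}. The case $L=\R^m$ gives the first term.

Let $\dim L=1$. Since $m-1\ge3$, Lemma \ref{cones}(ii) shows that $\theta_L$ is a combination of $1$ and $\iota$ whose coefficients are measures. By Lemma \ref{bulk}, its values on lines and planes are concentrated on $\Q^m$, and so both coefficients are. This gives the third term.

It remains to show that the numbers do not depend on $x$. Let $x'=x+w$ be another lattice point. Let $C=\cone(w,b_2,\dots,b_j)$ be simplicial with lattice generators, and set
$$C_0=\cone(b_2,\dots,b_j),\qquad B=[x,x']+\sum_i[o,Nb_i].$$
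Let $v\in\cA_C$ and $t\in\R$, and let $N$ be so large that $v(x+Nb_i)>t$ for all $i$. Cutting a long parallelepiped at $x'$ gives
\begin{equation}\label{strip}
M(B,v)=M(x+C,v)-M(x'+C,v)+M(x'+C_0,v)\quad\text{on }(-\infty,t].
\end{equation}

Let $p\in\Q^m$ be outside the line through $x$ and $x'$. For $j=2,3$, choose the $b_i$ so that $p$ is in the relative interior of $x'+C$, and choose $v$ injective on $\Q^m$. The left side of \eqref{strip} has non-negative mass at $v(p)$. Hence the value of $\alpha(p)+(-1)^j\beta(p)$ for $x$ is at least its value for $x'$. By symmetry they are equal. If $p\ne x,x'$ is on the line, we pass through a third lattice point. So $\alpha(p)$ and $\beta(p)$ are the same for all $x\ne p$.

Finally let $j=m$ and $v(x)=0$, and let the linear part of $v$ have the values $s,\xi_2,\dots,\xi_m>0$ on the generators. Let $E_i$ be the half-space of the facet of $x+C$ that omits $b_i$. For $t>0$ and $s\to0$, the non-atomic part of $M(x+C,v)$ has mass
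$$\frac{1}{s\,\xi_2\cdots\xi_m}\Big(\omega Vt^m+\sum_{i=2}^m\omega(E_i)V_i\,\xi_it^{m-1}\Big)+O(1)$$
on $(-\infty,t]$, where $V,V_i>0$ depend only on $C$. The same formula holds for $x'$, with $t-s$ in place of $t$. The other two terms of \eqref{strip} have bounded mass. Multiply by $s$ and let $s\to0$. Since $t$ and the $\xi_i$ are arbitrary, $\omega$ and the $\omega(E_i)$ are the same for $x$ and $x'$. Every half-space whose boundary is a lattice hyperplane through $x$ and $x'$ occurs as some $E_i$.
\end{proof}

\subsection{Proof of Proposition \ref{hyper}}\label{secprop}

For $P\in\lpm$, the measure $\mu_P$ of \eqref{muP} is finite. Indeed, near each point it agrees, up to one atom, with the measure of a tangent cone at a vertex. Each term of \eqref{muP} is a valuation in $P$. Set
$$R(P,v)=T(P,v)-\int v_-\dd\mu_P.$$

Let $S=[x_0,\dots,x_k]$ be a lattice simplex. We claim that $R(S,\cdot)$ is linear near every $v$ whose values at the vertices are distinct and non-zero. We use induction on the number of vertices at which $v$ is negative, in the manner of the Lawrence--Varchenko decomposition \cite{Lawrence}. If there is none, then $R(S,\cdot)=0$ near $v$. If $x_0$ is the only one, then Lemmas \ref{measure} and \ref{explicit} show that $R(S,v)$ is a constant multiple of $v(x_0)$ near $v$. If $v(x_0)<v(x_1)<0$, take a lattice point $z=x_0+N(x_1-x_0)$ at which $v$ is larger than $0$ and than $\max_Sv$. With $Q=\{x_2,\dots,x_k\}$ we have
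$$R(S,\cdot)=R([x_0,z,Q],\cdot)-R([x_1,z,Q],\cdot)+R([x_1,Q],\cdot),$$
and each simplex on the right has fewer negative vertices. This proves the claim.

Consequently, if the values $v(x_i)$ are distinct, then
$$M(S,v)-v_*\mu_S=\sum_i\kappa_i\,\delta_{v(x_i)},$$
where the $\kappa_i$ are locally constant in $v$. Taking first moments and using \eqref{TM} and Lemma \ref{faces}, we get
$$\sum_i\kappa_iv(x_i)=(a_+-a_-)\max_Sv-(b_+-b_-)\min_Sv+\sum_i\lambda_iv(x_i)$$
with constants $\lambda_i$ that depend only on $S$. The $v(x_i)$ are independent variables, so this determines the $\kappa_i$. Therefore
$$T(S,v)=(a_+-a_-)(\max_Sv)_--(b_+-b_-)(\min_Sv)_-+\int v_-\dd\Big(\mu_S+\sum_i\lambda_i\delta_{x_i}\Big),$$
and by continuity this holds for all $v$. Add $f^+(S,v)$ and use $2v_-=|v|-v$. We obtain the proposition for $S$, with
$$a=a_-,\qquad c=a_+-a_-,\qquad b=b_+,\qquad d=b_--b_+.$$
For a general $P$, triangulate and use that $\mu_P$ is a valuation. \qed

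\subsection{Proof of Theorem \ref{equi}}

Let $H$ be a lattice hyperplane with $o\notin H$. The linear functions on $\R^n$ restrict bijectively to the affine functions on $H$. So Proposition \ref{hyper} applies, with $m=n-1\ge4$, to both $h(\oZ F,v)$ and $h(\oZ[o,F],v)$ for $F\subset H$.

In each case the four constants are determined by the value on any triangle $F\subset H$. They can be read off from the jumps of the derivative at generic points $v$ for which $F(F,\pm v)$ is an edge, since moment functions are differentiable at such points. By the exchange property of bases, any two of our hyperplanes are joined by a chain in which neighbours share a lattice triangle. So the constants do not depend on $H$.

Let $a,b,c,d$ be the constants for $h(\oZ F,v)$, and define the valuation
$$r(P,v)=h(\oZ P,v)-a\,h(P,v)-b\,h(-P,v)-c\,h(P_o,v)-d\,h(-P_o,v).$$
If $o\notin\aff F$, then $r(F,\cdot)$ is a moment function of $F$. Moreover, $r([o,F],v)$ is a moment function of $F$ plus
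$$\phi_1\big(\max_{x\in F}v\cdot x\big)+\phi_2\big(\min_{x\in F}v\cdot x\big),$$
where $\phi_1,\phi_2$ are positively homogeneous functions on $\R$ that do not depend on $F$. We show that they vanish.

Write $\phi_1(t)=\alpha t$ and $\phi_2(t)=-\beta t$ for $t>0$. We use three configurations. Each contains a triangle $R=[x,y,q]$, and $v$ is generic subject to $v\cdot x=v\cdot y>0$. Let $\kappa(P)$ be the jump of the derivative of $r(P,\cdot)$ at $v$, normalized so that $\max\{v\cdot x,v\cdot y\}$ has jump $1$. This is a valuation. All points used below, except $o$, satisfy $x_1+x_2+x_3>0$, so the moment functions that occur are differentiable at $v$. Hence, for the simplices $F$ that occur and have $o\notin\aff F$, we have $\kappa(F)=0$. Also, $\kappa([o,F])$ is $\alpha$ if $[x,y]$ is the top face of $F$, is $\beta$ if it is the bottom face, and is $0$ if both of these faces are vertices. If the top and bottom faces of $P$ are vertices, then $\kappa(P)\ge0$, because $h(\oZ P,\cdot)$ is convex.

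Let $p=e_1+e_2+e_3$. First take $R=[e_1,e_2,e_3]$ and $v$ close to $(1,1,\frac12,0,\dots,0)$. Apply \eqref{circuit}, for both choices of $I$, to $\{o,e_1,e_2,e_3,p\}$ and to $\{o,e_1,e_2,e_3,p+e_4,p-e_4\}$. This gives
$$0\le\kappa([R,p])=\beta-\alpha,\qquad 0\le\kappa([R,p+e_4,p-e_4])=\beta+\alpha.$$
Next take $R=[4e_1,4e_2,4e_3]$ and $v$ close to $(1,1,\frac32,0,\dots,0)$. The polytope $[o,R,p+e_4,p-e_4]$ is the union of $[o,R,p+e_4]$ and $[o,R,p-e_4]$, which meet in $[o,R]$. So
$$0\le\kappa([o,R,p+e_4,p-e_4])=-\beta.$$
Therefore $\alpha=\beta=0$. The same argument for $-\oZ$ shows that $\phi_1$ and $\phi_2$ vanish for $t<0$.

The body $\oZ\{o\}$ is bounded and $\Gamma$ invariant, so it is $\{o\}$. By Lemma \ref{pyramid}, $r(P,\cdot)$ is now a linear combination of moment functions of faces of $P$. This is \eqref{rep}. Since $2\oz(P)\cdot v=r(P,v)-r(P,-v)$, the function $\oz$ is a $\Gamma$ equivariant valuation. \qed

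\subsection{Proof of Theorem \ref{sharp}}

Like the exceptional three-dimensional valuations of Li \& Leng \cite{LiLeng}, our examples for $n=3,4$ are built on faces in hyperplanes through the origin.

For a primitive lattice segment with ordered endpoints $x,y$, set $q_i=(7-i)x+iy$ and $\Delta(x,y)=[o,q_1,q_1+q_3]$. This triangle has the edge vectors $q_1$, $q_3$ and $2q_2$. Let $A$ be an oriented lattice line or lattice plane that misses $o$. We define a Minkowski valuation $\oY_A$ on the lattice polytopes in $A$, with value $\{o\}$ on those of lower dimension. If $A$ is a line, let $\oY_AQ$ be the sum of the $\Delta(x,y)$ over the positively oriented primitive segments in $Q$. If $A$ is a plane and $Q$ a polygon, set
$$h(\oY_AQ,v)=7\sum_pw(Q,p)\,|p\cdot v|+\sum_{(x,y)}\big(h(\Delta(x,y),v)-h(\Delta(y,x),v)\big).$$
Here $p$ runs through the points of $Q$ in $\frac17\Z^n\setminus\Z^n$, and $w(Q,p)$ is $2$ for interior and $1$ for boundary points. The pair $(x,y)$ runs through the positively oriented primitive segments of $\partial Q$. Both sums are additive under dissections, since $p$ is never a vertex. The right side is convex, because $\Delta(y,x)$ is a summand of $\sum_{i=4}^6[-q_i,q_i]$, and this zonotope is supplied by the points $q_i/7$ in the first sum.

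Let $n=3$ or $4$. Consider the pairs $(u,\eta)$ where $u$ is primitive with $h(P,u)=0$, and $\eta$ is a primitive linear form on $u^\perp\cap\Z^n$ with maximum $1$ on $F(P,u)$. The face $Q$ where this maximum is attained lies in $A=\{x\in u^\perp:\eta(x)=1\}$, and the pair $(u,\eta)$ orients $A$. Let $\oZ P$ be the sum of the bodies $\oY_AQ$ over all such pairs. For $n=2$, omit $u$ and let $\eta$ be a primitive form on $\Z^2$ with maximum $1$ on $P$. Only finitely many terms differ from $\{o\}$, and $\oZ$ is an $\slnz$ equivariant Minkowski valuation.

Take $P=[o,e_1,e_2]$ for $n=2$, and $P=[o,e_1,\dots,e_{n-1},2e_n]$ otherwise. Exactly one face $Q$ contributes to $\oZ P$, and it contains the edge $[e_1,e_2]$. Let $(x,y)$ be this edge with its positive orientation, and let $q=6x+y$. The triangle $\Delta(x,y)$ has an edge parallel to $q$ for normals in only one half of $q^\perp$. So the jump of the derivative of $h(\oZ P,\cdot)$ across $q^\perp$ takes different values on the two halves. No edge of $P=P_o$ is parallel to $q$. Hence, for the right side of \eqref{rep}, this jump is constant almost everywhere on $q^\perp$. Thus $\oZ$ has no such representation. \qed

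\end{document}
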